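\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\tp}{\otimes}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Inv}{\mathrm{Inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

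\begin{document}
\title{Positivity of Shapovalov elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapovalov elements $\theta_{\bt,m}$ produce the extremal vectors of Verma modules.
For every symmetrizable quantum Kac-Moody algebra and every positive real root $\bt$, we prove that $\theta_{\bt,m}$ is the
multigraded character of an $n!$-dimensional module over the quiver Hecke algebra, where $n$ is the height of $m\bt$.
Hence its coordinates in the basis of simple modules (the dual canonical basis in symmetric type) are Laurent polynomials
with non-negative integer coefficients. It vanishes nowhere on the Kac-Kazhdan hypersurface.
In finite type, positivity passes to all extremal vectors of all Verma modules.
The same construction gives positive bases of extremal vectors for indivisible imaginary roots, and of lowering operators for all Levi subalgebras.
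We also express $\theta_{\bt,m}$ by a closed formula in the Chevalley generators.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37, 17B67}

\section{Introduction}
Homomorphisms between Verma modules are determined by extremal vectors, the vectors killed by all positive Chevalley generators.
They underlie linkage in the category $\mathcal O$ and the Bernstein-Gelfand-Gelfand resolution.
For a semi-simple Lie algebra, each of them results from applying a product of Shapovalov elements $\theta_{\bt,m}$ to the highest vector \cite{BGG,Sh}.
Here $\bt$ is a positive root, $m\in \N$, and the highest weight $\la$ lies on the hyperplane $2(\la+\rho,\bt)=m(\bt,\bt)$.
The same hyperplanes occur for Kac-Moody algebras \cite{KK}, and their multiplicative versions occur for quantum groups \cite{DCK}.
The basic question about these elements is what they look like when $\bt$ is not simple.

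Known answers use complex powers of the generators \cite{MFF}, extremal projectors \cite{Zh}, or induction over the Weyl group \cite{KuL}.
A closed form of the induction step, valid also for superalgebras, is given in \cite{Mu2}. Explicit expansions in type $A$ can be found in \cite{Mu1,CM}.
Our starting point is the work of Mudrov \cite{M1}, continued in \cite{M2}. For simple $\g$ and generic $\la$, it extracts $\theta_{\bt,m}$ from the
inverse Shapovalov form, in a factorized way. In the quantum case that answer is stated through entries of an R-matrix, which remain to be computed.
These expressions contain alternating signs or denominators, and regularity and non-vanishing at special weights need separate attention.

We show that in a suitable basis a quantum Shapovalov element has neither signs nor denominators.
Let $\g$ be a symmetrizable Kac-Moody algebra. The algebra $U_q(\g_-)$ has a basis $\B$ formed by the classes $[L]$ of simple modules over
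quiver Hecke (Khovanov-Lauda-Rouquier) algebras. For a symmetric Cartan matrix it is the dual canonical basis of Lusztig and Kashiwara.
In the variables $z_i=q^{(\al_i,2\la+2\rho-m\bt)}$, the Kac-Kazhdan condition reads $z^\bt=1$.
Our main result, Theorem \ref{main}, states that for every positive real root $\bt$ and every $m$
$$
\theta_{\bt,m}=\sum_{[L]\in \B}K_L(q,z)\,[L],\qquad K_L\in \Z_+[q^{\pm1},z_i^{\pm 1}],\qquad \sum_{[L]\in\B} K_L(1,1)\dim L=n!,
$$
where $n$ is the height of $m\bt$. With this normalization $\theta_{\bt,m}$ is non-zero at every point of the hypersurface $z^\bt=1$.
In form, the statement resembles Macdonald positivity and the $n!$ theorem \cite{Ha}.

It follows that for finite dimensional $\g$ every extremal vector of every quantum Verma module is positive in $\B$, up to a scalar.
For general $\g$, the same holds for the embeddings that make up the Bernstein-Gelfand-Gelfand resolution, and for the
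quantum $\tau$-functions whose regularity was proved by Kuroki \cite{Kur}.
The method also gives a positive basis of extremal vectors for each indivisible imaginary root, and a positive polynomial basis of
lowering operators, in the sense of \cite{NM,Mi}, for each Levi subalgebra.

The argument runs as follows. The quantum shuffle embedding \cite{Ro,Le} turns an element of $U_q(\g_-)$ into a function on words in the simple roots.
The element is extremal exactly when moving the last letter $i$ of a word to the front multiplies this function by $z_i$.
The character of a module over the quiver Hecke algebra has this property if the module carries an operator rotating the words.
Adjoining the rotation gives the cylindrical version of the quiver Hecke algebra, which was studied by Webster in connection with Coulomb branches \cite{We}.
We induce a semicuspidal module of Tingley and Webster \cite{TW} to this algebra.
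The result is infinite dimensional, but its grading is bounded on one side.
A polynomial identity then forces its simple quotients to have dimension at most $n!$, and comparison with Verma's monomial extremal vectors
shows that the bound is attained.

The last section gives a closed formula for $\theta_{\bt,m}$ in the Chevalley generators, for all $m$ and with no R-matrix involved.
It is the residue of a Whittaker vector, computed by the fermionic recursion of \cite{FFJMM}; the main theorem shows that this residue is not zero.
That formula is not manifestly positive, and we do not give a combinatorial rule for the polynomials $K_L$.
Nor do we describe the extremal vectors of divisible imaginary roots.

\section{Preliminaries}
Let $\g=\g_-\oplus \mathfrak h\oplus \g_+$ be a symmetrizable Kac-Moody algebra with simple roots $\al_i$, $i\in I=\{1,\ldots,r\}$,
Cartan matrix $(a_{ij})$, root lattice $\Ga$, and positive cone $\Ga_+\subset \Ga$.
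We normalize the invariant form by $(\al_i,\al_i)\in 2\N$ and choose $\rho$ with $2(\rho,\al_i)=(\al_i,\al_i)$.
We also use the bilinear form on $\Ga$ defined by
$$
\langle\al_i,\al_j\rangle=(\al_i,\al_j)\ \ (i<j),\qquad \langle\al_i,\al_i\rangle=\tfrac12(\al_i,\al_i),\qquad \langle\al_i,\al_j\rangle=0\ \ (i>j).
$$
It satisfies $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)$.

Unless stated otherwise, $q$ is an indeterminate. Put $q_i=q^{(\al_i,\al_i)/2}$ and $[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}}$.
For $\gm=\sum_i\gm_i\al_i\in\Ga_+$ write $|\gm|=\sum_i\gm_i$, $\gm!=\prod_i\gm_i!$, and $[\gm]!=\prod_i[\gm_i]_{q_i}!$.
The algebra $U_q(\g)$ is generated by $e_i,f_i,q^{\pm h_i}$, with commuting $q^{\pm h_i}$, subject to the quantum Serre relations and
$$
q^{h_i}e_j=q^{(\al_i,\al_j)}e_jq^{h_i},\qquad q^{h_i}f_j=q^{-(\al_i,\al_j)}f_jq^{h_i},\qquad [e_i,f_j]=\delta_{ij}[h_i]_q .
$$
Denote by $U^-=U_q(\g_-)$ the subalgebra generated by the $f_i$, and by $U^-_\gm$ its component of weight $-\gm$.
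Scalars are extended from $\Q(q)$ whenever necessary.

A weight $\la$ is given by non-zero scalars $q^{(\al_i,\la)}$.
The Verma module $V_\la$ is freely generated over $U^-$ by its highest vector $v_\la$.
A non-zero vector $xv_\la$ with $x\in U^-_\gm$ is \emph{extremal} if it is killed by all $e_i$.
The Kac-Kazhdan hypersurface of a positive root $\bt$ and $m\in \N$ is
$$
\Hc_{\bt,m}=\{\la\mid q^{2(\la+\rho,\bt)-m(\bt,\bt)}=1\}.
$$
A Shapovalov element is a rational function $\theta\colon \Hc_{\bt,m}\to U^-_{m\bt}$ such that $\theta(\la)v_\la$ is extremal for generic $\la$.

Let $\la$ be dominant integral and let $w=s_{i_l}\cdots s_{i_1}$ be a reduced expression in the Weyl group. Put $w\cdot\la=w(\la+\rho)-\rho$ and
$$
f_{w,\la}=f_{i_l}^{m_l}\cdots f_{i_1}^{m_1},\qquad m_k=\bigl(s_{i_{k-1}}\cdots s_{i_1}(\la+\rho),\al_{i_k}^\vee\bigr).
$$
We need the following known fact.
\begin{enumerate}
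\item[(V)] The vector $f_{w,\la}v_\la$ is extremal, and every extremal vector of weight $w\cdot\la$ in $V_\la$ is proportional to it.
\end{enumerate}
See \cite[\S 4.4]{Jo}. Uniqueness also follows from the classical case \cite[\S 9.2]{Ku}, because the space of extremal vectors cannot shrink in the limit $q\to1$.

Let $I^\gm$ be the set of words $\bi=i_1\ldots i_n$ with $\al_{i_1}+\ldots+\al_{i_n}=\gm$, and put $f_\bi=f_{i_1}\cdots f_{i_n}$.
Define
\begin{equation}\label{shuffle}
f_\bj[\bi]=\sum_{u\in S_n,\ u\bj=\bi}\ \ \prod_{a<b,\ u(a)>u(b)}q^{-(\al_{j_a},\al_{j_b})}.
\end{equation}
This expression is symmetric in $\bi$ and $\bj$. It extends linearly to a well defined function $\bi\mapsto x[\bi]$ for each $x\in U^-_\gm$, and $x$ is determined
by this function. The product in $U^-$ goes over to the quantum shuffle product, see \cite{Ro,Le} and \cite[Chapters 1 and 33]{Lu}.
The operators
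$$
\partial_i f_\bj=\sum_{a:\,j_a=i}q^{-\sum_{b<a}(\al_i,\al_{j_b})}f_{\bj\setminus a},\qquad
\partial_i' f_\bj=\sum_{a:\,j_a=i}q^{-\sum_{b>a}(\al_i,\al_{j_b})}f_{\bj\setminus a},
$$
where $\bj\setminus a$ is $\bj$ without its $a$-th letter, satisfy $(\partial_ix)[\bj]=x[i\bj]$ and $(\partial'_ix)[\bj]=x[\bj i]$.

If all $x[\bi]$ are regular at $q=1$, we denote by $\bar x$ the function obtained by setting $q=1$.
Then $\overline{xy}=\bar x\,\bar y$ in the classical shuffle algebra. That algebra is a commutative domain, and $\partial_i,\partial_i'$ act on it by derivations.
For $\bj\in I^\gm$, the function $\bar f_\bj$ equals $\gm!$ on every word of $I^\gm$.
By the symmetry of (\ref{shuffle}), $\bar x$ annihilates the ideal of classical Serre relations. So it is a linear form on $U(\g_+)$, by the Gabber-Kac theorem.

Finally, let $\bi_\gm\in I^\gm$ be the non-decreasing word and put $\chi(x)=x[\bi_\gm]/[\gm]!$ for $x\in U^-_\gm$. Formula (\ref{shuffle}) gives
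\begin{equation}\label{chi}
\chi(f_\bi)=q^{-\sum_{a<b}\langle\al_{i_b},\al_{i_a}\rangle},\qquad \chi(xy)=q^{-\langle\nu,\mu\rangle}\chi(x)\chi(y),\quad x\in U^-_\mu,\ y\in U^-_\nu .
\end{equation}
We will normalize Shapovalov elements by means of $\chi$.

\section{Extremal vectors as twisted traces}
Let $x\in U^-_{\nu+\al_i}$ and let $v$ be a vector of weight $\zeta$ in a $U_q(\g)$-module. Commuting $e_i$ through a monomial gives the standard identity
\begin{equation}\label{comm}
(q-q^{-1})[e_i,x]\,v=\bigl(q^{(\al_i,\zeta)}\partial_i'x-q^{(\al_i,\nu-\zeta)}\partial_ix\bigr)v,
\end{equation}
cf.\ \cite[\S3.1]{Lu}. For fixed $\gm\in\Ga_+$ introduce the variables
\begin{equation}\label{z}
z_i=q^{(\al_i,\,2\la+2\rho-\gm)},\qquad z^\mu=\prod_iz_i^{\mu_i},\quad \mu\in\Ga .
\end{equation}

\begin{propn}\label{trace}
Let $x\in U^-_\gm$ and $i\in I$. Then $e_ixv_\la=0$ if and only if $\partial_ix=z_i\partial_i'x$, that is,
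\begin{equation}\label{cyc}
x[i\bj]=z_i\,x[\bj i]\quad\mbox{for all }\bj\in I^{\gm-\al_i}.
\end{equation}
\end{propn}
\begin{proof}
Apply (\ref{comm}) with $v=v_\la$ and $\nu=\gm-\al_i$, and use $(\al_i,\al_i)=2(\rho,\al_i)$.
\end{proof}

Let $\bt\in \Ga_+$ be indivisible in $\Ga$. This is so for every real root. Take $\gm=m\bt$; then $\Hc_{\bt,m}$ is given by $z^\bt=1$.
The group $\Ga_\bt=\Ga/\Z\bt$ is free abelian. We write its group algebra over $\Q$ in the basis $z^\mu$ and denote the field of fractions by $\F_\bt$.
Let $E_{\bt,m}$ be the space of $x\in U^-_\gm$, with coefficients in $\F_\bt(q)$, that satisfy (\ref{cyc}) for all $i$.
Its non-zero elements are Shapovalov elements.
Let $\bar E_{\bt,m}$ be the space of $\F_\bt$-valued linear forms on $U(\g_+)_\gm$ that satisfy the same equations. Put
$$
p_{\bt,m}=\dim U\Bigl(\bigoplus_{k\geqslant1}\g_{k\bt}\Bigr)_{m\bt}.
$$
Thus $p_{\bt,m}=1$ if $\bt$ is a real root, and $p_{\bt,1}=\dim\g_\bt$ in general.

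\begin{lemma}\label{upper}
$\dim E_{\bt,m}\leqslant \dim \bar E_{\bt,m}\leqslant p_{\bt,m}$.
\end{lemma}
\begin{proof}
The elements $x\in E_{\bt,m}$ with all $x[\bi]$ regular at $q=1$ form a lattice over $\F_\bt[q]_{(q-1)}$.
The map $x\mapsto\bar x$ embeds its reduction modulo $q-1$ in $\bar E_{\bt,m}$. This proves the first inequality.

Let $t\in \bar E_{\bt,m}$ and $y\in\g_\al$. Iterating (\ref{cyc}) we get $t(yu)=z^\al t(uy)$, hence $(z^\al-1)t(uy)=t([y,u])$ for $u\in U(\g_+)_{\gm-\al}$.
If $\al\notin\Z\bt$, then $z^\al\neq1$ in $\F_\bt$. So the value of $t$ on a PBW monomial containing such a root vector is a combination
of its values on monomials of lower degree. By induction on the degree, $t$ is determined by its restriction to $U(\bigoplus_k\g_{k\bt})$.
\end{proof}

\section{The quiver Hecke algebra on a cylinder}
Fix $\gm\in\Ga_+$ of height $n\geqslant 1$. Let $\hat S_n$ be the group of bijections $w\colon\Z\to\Z$ with $w(a+n)=w(a)+n$.
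It is generated by the shift $\pi\colon a\mapsto a+1$ and, for $n>1$, the periodic transpositions $s_a=(a,a+1)$, $a\in\Z/n\Z$.
The subgroup preserving the window $[1,n]$ is $S_n$.
Let $\Inv(w)$ be the set of pairs $a<b$ with $w(a)>w(b)$, taken up to a simultaneous shift by $n$. Put
$$
k_a(w)=\lfloor (w(a)-1)/n\rfloor,\qquad a=1,\ldots,n.
$$
We extend words to $n$-periodic sequences and set $(w\bi)_{w(a)}=i_a$. Thus $\pi$ moves the last letter of a word to the front.

Let $P=\bigoplus_{\bi\in I^\gm}\C[y_1,\ldots,y_n]1_\bi$, where the $1_\bi$ are orthogonal idempotents and $y_{a+n}=y_a$.
Let $\hat P$ be obtained by inverting, in the summand $\bi$, all $y_a-y_b$ with $1\leqslant a<b\leqslant n$ and $i_a=i_b$.
The group $\hat S_n$ acts on $\hat P$ by $y_a\mapsto y_{w(a)}$ and $1_\bi\mapsto 1_{w\bi}$. We form the skew group algebra $A=\hat P\rtimes\hat S_n$
and grade it by $\Z\oplus\Ga$:
$$
\deg (y_a1_\bi)=\bigl((\al_{i_a},\al_{i_a}),0\bigr),\qquad
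\deg (w1_\bi)=\Bigl(\sum_{(a,b)\in\Inv(w)}c(i_a,i_b),\ \sum_{a=1}^nk_a(w)\al_{i_a}\Bigr),
$$
where $c(i,j)=\langle\al_j,\al_i\rangle-\langle\al_i,\al_j\rangle$. The first component is additive under composition because $c$ is skew-symmetric.
The second is additive because it counts passages of letters between windows. We call them the \emph{$q$-degree} and the \emph{winding}.

For $i\neq j$ fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with a non-zero coefficient at $u^{-a_{ij}}$. We require them to be homogeneous of degree $-2(\al_i,\al_j)$
when $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$. For $n>1$ define $\psi_a\in A$, $a\in\Z/n\Z$, by
$$
\psi_a1_\bi=
\begin{cases}
(y_a-y_{a+1})^{-1}(s_a-1)1_\bi, & i_a=i_{a+1},\\
s_a1_\bi, & i_a<i_{a+1},\\
s_a\,Q_{i_ai_{a+1}}(y_a,y_{a+1})1_\bi, & i_a>i_{a+1}.
\end{cases}
$$
In all three cases $\psi_a1_\bi$ has $q$-degree $-(\al_{i_a},\al_{i_{a+1}})$, and $\pi\psi_a\pi^{-1}=\psi_{a+1}$.

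\begin{definition}
Let $R=R_\gm$ be the subalgebra of $A$ generated by $P$ and $\psi_1,\ldots,\psi_{n-1}$. Let $C=C_\gm$ be the subalgebra generated by $R$ and $\pi^{\pm1}$.
\end{definition}

Both subalgebras are graded, and $R$ has winding zero. The algebra $R$ is the quiver Hecke algebra in its faithful polynomial realization \cite{KL1,KL2,R1},
and $C$ is its cylindrical version, cf.\ \cite{We}. We use the following facts about $R$ from \cite{KL1,KL2,R1,R2,LV}.
In them, modules are finite dimensional and graded by the $q$-degree.
\begin{enumerate}
\item[(R1)] The elements $\psi_a^2$, $\psi_a\psi_{a+1}\psi_a-\psi_{a+1}\psi_a\psi_{a+1}$, and $\psi_ap-s_a(p)\psi_a$ with $p\in P$ belong to $P$.
Non-adjacent $\psi_a$ commute.
\item[(R2)] For each $R_\gm$-module $M$ there is a unique $[M]\in U^-_\gm$ with $[M][\bi]=\dim_q1_\bi M$.
Induction from $R_\mu\tp R_\nu$ to $R_{\mu+\nu}$ corresponds to the product in $U^-$.
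The classes of simple modules, with the self-dual choice of grading, form a basis $\B$ of $U^-$.
\item[(R3)] $\chi([M])\in\Z_+[q^{\pm1}]$. Indeed, $1_{\bi_\gm}M$ is a module over a tensor product of nil-Hecke algebras, and $\chi([M])$ is, up to a shift, the graded
dimension of the image of a primitive idempotent.
\item[(R4)] For each $i$, the kernel of $\partial_i$ is spanned by a subset of $\B$.
\end{enumerate}
If the Cartan matrix is symmetric and $Q_{ij}=\pm(u-v)^{-a_{ij}}$ are the polynomials of a quiver, then $\B$ is the dual canonical basis \cite{VV,R2}.

For each $w\in\hat S_n$ choose a reduced expression $w=\pi^ks_{a_1}\cdots s_{a_l}$ and put $\psi_w=\pi^k\psi_{a_1}\cdots\psi_{a_l}$.
Call $w$ \emph{increasing} if $w(1)<\ldots<w(n)$. These are the shortest representatives of the cosets in $\hat S_n/S_n$.
So we may assume that $\psi_{wu}=\psi_w\psi_u$ for increasing $w$ and $u\in S_n$.

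\begin{lemma}\label{basis}
The elements $\psi_w$, $w\in \hat S_n$, form a basis of $C$ as a right $P$-module. Hence, for any $R$-module $L$,
$$
C\tp_RL=\bigoplus_{w\ \mathrm{increasing}}\psi_w\tp L .
$$
Let $w$ be increasing, $d_a=k_{a+1}(w)-k_a(w)\geqslant0$, and $\si_a=\al_{i_{a+1}}+\ldots+\al_{i_n}$. Then
\begin{equation}\label{degree}
\deg(\psi_w1_\bi)=\Bigl(\varepsilon-\sum_{a=1}^{n-1}d_a(\gm-\si_a,\si_a),\ \ k_1(w)\gm+\sum_{a=1}^{n-1}d_a\si_a\Bigr),
\end{equation}
where $|\varepsilon|$ is bounded by a constant depending only on $\gm$.
\end{lemma}
\begin{proof}
Conjugation by powers of $\pi$ extends (R1) to all indices modulo $n$; for $n=2$ no braid relation is needed.
Filter $C$ by the number of factors $\psi_a$. In the associated graded algebra, the $\psi_a$ normalize $P$, square to zero, and satisfy the braid relations.
Therefore the $\psi_w$ span $C$ over $P$.
In $A$, the element $\psi_w1_\bi$ equals $w$ times a non-zero element of the domain $\hat P1_\bi$, plus terms with shorter permutations.
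This gives linear independence. In the same way the $\psi_u$, $u\in S_n$, form a basis of $R$, and the decomposition of $C\tp_RL$ follows.

The winding of $\psi_w1_\bi$ is $\sum_ak_a(w)\al_{i_a}$, and its $q$-degree is $-\sum_{(a,b)\in \Inv(w)}(\al_{i_a},\al_{i_b})$.
For increasing $w$ and $1\leqslant a<b\leqslant n$, the residue classes of $a$ and $b$ contribute $\lfloor (w(b)-w(a))/n\rfloor$ inversions.
This number is $k_b(w)-k_a(w)$ or one less. Summation by parts gives (\ref{degree}).
\end{proof}

The next lemma is the source of finite dimensional modules. A graded module is called graded simple if it is non-zero and has no proper non-zero graded submodules.

\begin{lemma}\label{finite}
Let $D$ be a graded subalgebra of $C$ containing $R$, and let its grading be pushed forward to a totally ordered abelian group.
Let $N$ be a graded simple $D$-module whose set of degrees has a least element. Then $N$ is simple as an ungraded module, and
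$\dim1_\bi N\leqslant\gm!$ for all $\bi\in I^\gm$.
\end{lemma}
\begin{proof}
Take $0\neq v\in N$, and let $v'$ be its homogeneous component of largest degree. Since $Dv'=N$, some homogeneous $a\in D$ sends $v'$ to a non-zero
vector of the least degree. It then kills the other components of $v$. So $Dv$ contains the non-zero homogeneous vector $av'$, and $Dv=N$.

Consequently $1_\bi N$ is zero or simple over $1_\bi D1_\bi$. The stabilizer of $\bi$ in $\hat S_n$ contains the translation subgroup $\Z^n$ with index $d=\gm!$,
and translations fix all $y_a$. Thus $1_\bi A1_\bi$ is a free right module of rank $d$ over the commutative subalgebra $(\hat P1_\bi)[\Z^n]$.
Left multiplication embeds it in $d\times d$ matrices over this subalgebra. By the Amitsur-Levitzki theorem, $1_\bi D1_\bi$ satisfies the standard identity of degree $2d$.

This algebra has at most countable dimension over $\C$, so endomorphisms of its simple modules are scalar.
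If $\dim 1_\bi N>d$, the density theorem would make $\mathrm{Mat}_{d+1}(\C)$ a quotient of one of its subalgebras.
That is impossible, because $\mathrm{Mat}_{d+1}(\C)$ has no polynomial identity of degree less than $2d+2$.
\end{proof}

Now let $\gm=m\bt$ with $\bt$ indivisible, and regard $C$ as graded by $\Z\oplus\Ga_\bt$.
A finite dimensional graded $C$-module $N$ is the direct sum of its components $N_\mu$ of winding $\mu\in\Ga_\bt$, and they are graded $R$-modules. Put
$$
\ch N=\sum_{\mu\in\Ga_\bt}z^\mu[N_\mu].
$$
The element $\pi$ maps $1_{\bj i}N$ bijectively onto $1_{i\bj}N$, with degree $(0,\al_i)$. This is equation (\ref{cyc}), so
\begin{equation}\label{char-extremal}
\ch N\in E_{\bt,m}.
\end{equation}

To construct such modules, fix a homomorphism $\xi\colon\Ga\to\mathbb R$ with kernel $\Z\bt$.
An $R_\gm$-module $L$ is called \emph{semicuspidal} if $\xi(\al_{i_{a+1}}+\ldots+\al_{i_n})\geqslant0$ for all $a$ whenever $1_\bi L\neq0$.
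We use the following result of \cite[Section 2]{TW}, applied to the generic charge with components $\xi$ and the height.
\begin{enumerate}
\item[(R5)] Up to a shift of grading, there are exactly $p_{\bt,m}$ simple semicuspidal $R_{m\bt}$-modules.
\end{enumerate}

\begin{propn}\label{quotient}
Let $L$ be a simple semicuspidal $R_\gm$-module placed in winding zero. Then $C\tp_RL$ has a graded simple quotient.
Every such quotient $N$ is simple and satisfies $\dim1_\bi N\leqslant\gm!$ for all $\bi$.
\end{propn}
\begin{proof}
The module $C\tp_RL$ is finitely generated, and it is non-zero by Lemma \ref{basis}. Hence it has a graded simple quotient $N$.
The image of $L$ generates $N$, so $N_0\neq0$.

By (\ref{degree}), $\xi$ takes the value $\sum_ad_a\xi(\si_a)\geqslant0$ on the winding of a non-zero summand $\psi_w\tp1_\bi L$.
This value is zero only if $\si_a\in\Z\bt$ whenever $d_a\neq0$. For such $a$ we have $(\gm-\si_a,\si_a)=k(m-k)(\bt,\bt)$ with $0<k<m$.
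So the $q$-degrees in $N_0$ are bounded above if $(\bt,\bt)>0$, and bounded below otherwise.
Order $\Z\oplus\Ga_\bt$ first by $\xi$ and then by the $q$-degree, reversing the latter order if $(\bt,\bt)>0$.
Then $N$ has a least degree, and Lemma \ref{finite} applies.
\end{proof}

\section{Positivity of Shapovalov elements}
\begin{thm}\label{main}
Let $\bt$ be a positive real root, $m\in\N$, $\gm=m\bt$, and $n=|\gm|$. The space $E_{\bt,m}$ is spanned by a unique element $\theta_{\bt,m}$ with $\chi(\theta_{\bt,m})=1$.
This element is the character of a simple graded $C_\gm$-module of dimension $n!$. Moreover,
\begin{enumerate}
\item the coordinates of $\theta_{\bt,m}$ in the basis $\B$ are Laurent polynomials in $q$ and the $z_i$ with non-negative integer coefficients;
\item for each word $\bi\in I^\gm$, the coefficient $\theta_{\bt,m}[\bi]$ is a sum of exactly $\gm!$ monomials $q^kz^\mu$;
\item $\theta_{\bt,m}(\la)v_\la$ is a non-zero extremal vector for every $\la\in\Hc_{\bt,m}$.
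\end{enumerate}
\end{thm}
\begin{proof}
By (R5) and Proposition \ref{quotient}, there is a simple graded $C$-module $N$ with $\dim1_\bi N\leqslant\gm!$ for all $\bi$.
Put $\theta=\ch N$. By (\ref{char-extremal}) and Lemma \ref{upper}, it spans $E_{\bt,m}$.
It is a Laurent polynomial in the $z_i$, so $\theta(\la)v_\la$ is killed by all $e_i$ for every $\la\in\Hc_{\bt,m}$.

We now compute $\dim 1_\bi N$. Write $\bt=w\al_j$; then $ws_j$ is longer than $w$ because $\bt$ is positive.
Choose a dominant integral weight $\la_0$ with $(\la_0+\rho,\al_j^\vee)=m$, and put $\la=w\cdot\la_0$.
Then $\la\in\Hc_{\bt,m}$ and $\la-\gm=ws_j\cdot\la_0$.
The vector $\theta(\la)f_{w,\la_0}v_{\la_0}$ is killed by all $e_i$, and (V) gives
\begin{equation}\label{verma}
\theta(\la)\,f_{w,\la_0}=c\,f_{ws_j,\la_0},\qquad c\in\Q(q).
\end{equation}
At this $\la$ all $z_i$ are integer powers of $q$. Hence $\theta(\la)[\bi]$ is a Laurent polynomial in $q$, whose value at $q=1$ is $\dim1_\bi N$.
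The word coefficients of the monomial $f_{ws_j,\la_0}$ do not vanish at $q=1$, so $c$ is regular there.

Set $q=1$ in (\ref{verma}). The classical shuffle algebra is a commutative domain, so we may cancel $\bar f_{w,\la_0}$. We obtain
$\overline{\theta(\la)}=c(1)\bar f_{\bi_\gm}$, which means
$$
\dim1_\bi N=c(1)\,\gm!\quad\mbox{for all }\bi\in I^\gm .
$$
Here $c(1)\neq0$ because $N\neq0$. It is an integer by (R3), and it is at most $1$ by the choice of $N$. Thus $c(1)=1$.
There are $n!/\gm!$ words, so $\dim N=n!$.

By (R3), $\chi(\theta)$ is a Laurent polynomial with non-negative integer coefficients. Their sum is $c(1)=1$, so $\chi(\theta)$ is a single monomial.
After a shift of the grading of $N$, we have $\chi(\theta)=1$. Assertions 1 and 2 now follow from $\theta=\ch N$, and assertion 3 from $\chi(\theta(\la))=1$.
\end{proof}

In finite type the theorem covers all extremal vectors. In the next statement $q$ is a non-zero complex number that is not a root of unity.
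The pairing (\ref{shuffle}) remains non-degenerate on $U^-$ at such $q$ \cite[Chapter 8]{Ja}, so $\B$ specializes to a basis.

\begin{corollary}\label{all}
Let $\g$ be finite dimensional, let $\la$ be any weight, and let $xv_\la$ be an extremal vector with $x\in U^-_\gm$.
Up to a scalar, $x$ is the character of a multigraded $R_\gm$-module of dimension $|\gm|!$, evaluated at $q$ and the numbers $q^{2(\al_i,\la)}$.
In particular, if $q$ and these numbers are positive, then $x$ is proportional to a non-negative combination of elements of $\B$.
\end{corollary}
\begin{proof}
We use the quantum form of the Verma and Bernstein-Gelfand-Gelfand theorems. It follows from the determinant formula of \cite{DCK} as in the classical case,
cf.\ \cite[\S4.4]{Jo}. It says that $x$ is unique up to a scalar, and that there is a chain
$$
\la=\la_0,\ \la_1,\ \ldots,\ \la_k=\la-\gm,\qquad \la_{l-1}\in\Hc_{\bt_l,m_l},\quad \la_l=\la_{l-1}-m_l\bt_l .
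$$
The product $\theta_{\bt_k,m_k}(\la_{k-1})\cdots\theta_{\bt_1,m_1}(\la_0)$ is non-zero by (\ref{chi}), hence proportional to $x$.
By (R2), it is the character of the module induced from the modules of Theorem \ref{main}, with suitably shifted gradings.
Put $n_l=m_l|\bt_l|$. The dimension of that module is $\binom{|\gm|}{n_1,\ldots,n_k}\prod_ln_l!=|\gm|!$.
\end{proof}

We return to general $\g$ and indeterminate $q$. Call an element of $U^-$ \emph{positive} if it lies in $\sum_{b\in\B}\Z_+[q^{\pm1}]\,b$.
By (R2), products of positive elements are positive.

\begin{corollary}\label{ratios}
Let $\la$ and $\nu$ be dominant integral weights.
\begin{enumerate}
\item If $u\leqslant w$ in the Bruhat order, then $f_{w,\la}=x f_{u,\la}$ with positive $x$.
\item For every $w$, one has $f_{w,\la+\nu}=x f_{w,\la}$ with positive $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
In part 1 we may assume that $w=s_\bt u$ covers $u$. Then $m=(u(\la+\rho),\bt^\vee)\in\N$.
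As in (\ref{verma}), $\theta_{\bt,m}(u\cdot\la)f_{u,\la}=cf_{w,\la}$. Applying $\chi$ shows that $c$ is a power of $q$.

For part 2, add a simple root $\al_0$ with $(\al_0,\al_0)=2$ and $(\al_0,\al_i)=-(\nu,\al_i)$, and put $(\la,\al_0)=0$.
In the enlarged algebra $f_{ws_0,\la}=f_{w,\la+\nu}f_0$. Part 1 gives $f_{w,\la+\nu}f_0=[M]f_{w,\la}$ for some module $M$.
Applying $\partial_0$ we get $q^kf_{w,\la+\nu}=(\partial_0[M])f_{w,\la}$ for some integer $k$. The element $\partial_0[M]$ is the class of the module $\bigoplus_\bj1_{0\bj}M$.
\end{proof}

The elements $x$ of part 1 define the embeddings $V_{w\cdot\la}\subset V_{u\cdot\la}$. Those of part 2 are the values of Kuroki's quantum $\tau$-functions;
the fact that they belong to $U^-$ is the main theorem of \cite{Kur}.

\begin{remark}
We add some examples and comments on Theorem \ref{main}.
\begin{enumerate}
\item Let $\g=\mathfrak{sl}(r+1)$ and $\bt=\al_1+\ldots+\al_r$. Then $\theta_{\bt,1}[\bi]$ is the product of $z_{k+1}\cdots z_r$ over those $k$ for which $k+1$ precedes $k$ in $\bi$.
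So $\theta_{\bt,1}$ is a sum of $2^{r-1}$ elements of $\B$ with monomial coefficients, one for each orientation of the Dynkin diagram.
\item Let $\g=\g_2$ with $(\al_2,\al_2)=2$ and $\al_1$ long. Take $\bt=\al_1+2\al_2$, one of the three roots excluded in \cite{M1}.
The three words are rotations of each other, and (\ref{cyc}) gives
$$
\theta_{\bt,1}=[L_{122}]+(q+q^{-1})z_2[L_{212}]+z_2^2[L_{221}].
$$
Here $L_\bi$ is the simple module supported on the word $\bi$. The dimensions are $2,1,2$, and $2+2\cdot 1+2=3!$.
\item Set $q=1$ and keep $z$ fixed, which is the kind of classical limit used in quantization of conjugacy classes.
Then $\bar\theta_{\bt,m}=\bar\theta_{\bt,1}^{\,m}$ for every real root $\bt$. Indeed, $\partial_i-z_i\partial_i'$ is a derivation at $q=1$, so both sides lie in the line $\bar E_{\bt,m}$,
and $\chi$ equals $1$ on both.
\item The element $\theta_{\bt,m}$ and the functional $\chi$ are defined on the $\Z[q^{\pm1}]$-form spanned by $\B$.
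So $\theta_{\bt,m}$ specializes to a non-zero solution of (\ref{cyc}) over any field and at any $q\neq 0$, including roots of unity.
\end{enumerate}
\end{remark}

\section{Imaginary roots and lowering operators}
In two further situations the extremal vectors of a given weight form a space of higher dimension, and simple modules single out a basis in it.
The first is that of an indivisible root. The element $\pi^n$ is central in $C$ and has degree zero in $\Z\oplus\Ga_\bt$.

\begin{thm}\label{imaginary}
Let $\bt$ be an indivisible positive root of height $n$. Up to a shift of grading, $C_\bt$ has exactly $\dim\g_\bt$ finite dimensional graded simple modules with $\pi^n=1$.
Their characters form a basis of $E_{\bt,1}$.
\end{thm}
\begin{proof}
Let $L$ be simple and semicuspidal. No proper non-empty suffix of a word in $I^\bt$ has weight in $\Z\bt$.
By (\ref{degree}), the component of winding zero in $C\tp_RL$ is therefore $\C[\pi^{\pm n}]\tp L$.
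The quotient of $C\tp_RL$ by $\pi^n-1$ has component $L$ in winding zero and is generated by it.
A proper graded submodule meets $L$ trivially, so there is a unique graded simple quotient $N_L$.
It is finite dimensional by Proposition \ref{quotient}, and
$$
\ch N_L=[L]+\sum_{\xi(\mu)>0}z^\mu[(N_L)_\mu].
$$
The lowest terms $[L]$ are linearly independent, hence so are the characters. By (R5) and Lemma \ref{upper}, they form a basis of $E_{\bt,1}$.

Conversely, let $N$ be a module as in the statement. Shift the grading so that the winding with the least value of $\xi$ is zero.
The element $\pi^{n-a}$ maps $1_\bi N_0$ injectively to $N_{\si_a}$. So $\xi(\si_a)\geqslant0$ whenever $1_\bi N_0\neq 0$, and $N_0$ is semicuspidal.
Any graded simple $R$-submodule $L\subset N_0$ generates $N$. Hence $N\simeq N_L$.
\end{proof}

The second situation concerns the Levi subalgebra with simple roots $\al_j$, $j\in J\subset I$.
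Call $x\in U^-_\gm$, with coefficients in $\Q(q)(z_j:j\in J)$, a \emph{lowering operator} if it satisfies (\ref{cyc}) for all $i\in J$.
By Proposition \ref{trace}, $xv_\la$ is then killed by the $e_j$ with $j\in J$. These are the lowering operators of the Mickelsson algebra \cite{Mi,Zh}.

\begin{thm}\label{lowering}
Let $\gm\neq 0$, and let $b\in\B\cap U^-_\gm$ satisfy $\partial_jb=0$ for all $j\in J$. Then there is a lowering operator $\theta_b$ that is a polynomial in the $z_j$, $j\in J$,
with positive coefficients in $U^-$ and with constant term $b$. The elements $\theta_b$ form a basis of the space of lowering operators in $U^-_\gm$.
\end{thm}
\begin{proof}
Call a pair $(w,\bi)$ admissible if $k_a(w)=0$ whenever $i_a\notin J$. The elements $w1_\bi$ of admissible pairs span over $\hat P$ a graded subalgebra $A^J\subset A$.
Put $D=C\cap A^J$. It contains $R$, as well as $\pi1_\bi$ and $1_\bi\pi^{-1}$ for $i_n\in J$. Its windings lie in $\sum_{j\in J}\Z\al_j$.

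We claim that $\psi_w1_\bi\in D$ if $(w,\bi)$ is admissible. A permutation occurring in $\psi_w1_\bi$ arises from the reduced expression of $w$ by deleting
some reflections that exchange equal letters. So it has the form $wt_1\cdots t_k$, where each $t_l$ is the periodic transposition of a pair $(a,a')\in\Inv(w)$ with $i_a=i_{a'}$.
If this letter is not in $J$, then $w$ keeps both $a$ and $a'$ in their windows. Since it inverts them, they lie in the same window.
Thus every pair $(t_l,\bi)$ is admissible, and the claim follows.
By the triangularity in the proof of Lemma \ref{basis}, $D$ is spanned over $P$ by the $\psi_w1_\bi$ of admissible pairs.

Write $b=[L]$. The submodule $DL\subset C\tp_RL$ is the sum of the spaces $\psi_w\tp1_\bi L$ over admissible pairs with increasing $w$.
By assumption, $i_1\notin J$ whenever $1_\bi L\neq0$. Hence $0=k_1(w)\leqslant\ldots\leqslant k_n(w)$ in each non-zero summand.
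So all windings in $DL$ lie in $\sum_{j\in J}\Z_+\al_j$, and the component of winding zero is $L$.
As in Theorem \ref{imaginary}, $DL$ has a unique graded simple quotient $N$, and $N_0=L$.

Order the degrees lexicographically, with the winding first. Lemma \ref{finite} shows that $N$ is finite dimensional.
Put $\theta_b=\sum_\mu z^\mu[N_\mu]$. The action of $\pi$ gives (\ref{cyc}) for $i\in J$.

The elements $\theta_b$ are independent because their constant terms are. The dimension of the space of solutions of the system $\partial_jx=z_j\partial_j'x$, $j\in J$, does not
exceed its value at $z=0$. By (R4), that value is the number of elements $b$ in question.
\end{proof}

\section{Shapovalov elements in Chevalley generators}
It remains to write $\theta_{\bt,m}$ down. For $\nu\in\Ga_+$ put
$$
f^{(\nu)}=\frac{f_{\bi_\nu}}{[\nu]!},\qquad \eta_\nu=(\nu,\la+\rho)-\tfrac12(\nu,\nu).
$$
For non-zero $\mu\in\Ga_+$ define
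\begin{equation}\label{Theta}
\Theta_\mu=\sum_{k\geqslant1}\ \sum_{\nu_1+\ldots+\nu_k=\mu}q^{-\sum_{s<t}\langle\nu_s,\nu_t\rangle}\,
\frac{f^{(\nu_k)}\cdots f^{(\nu_1)}}{(q^{-2\eta_{\mu_1}}-1)\cdots(q^{-2\eta_{\mu_{k-1}}}-1)} .
\end{equation}
The inner sum is over sequences of non-zero vectors $\nu_s\in\Ga_+$, and $\mu_s=\nu_1+\ldots+\nu_s$.
For generic $\la$ put $W_0=v_\la$ and $W_\mu=(q^{-2\eta_\mu}-1)^{-1}\Theta_\mu v_\la$. Splitting off the leftmost factor in (\ref{Theta}) gives
\begin{equation}\label{rec}
\Theta_\mu v_\la=\sum_{\kappa+\nu=\mu,\ \nu\neq0}q^{-\langle\kappa,\nu\rangle}f^{(\nu)}W_\kappa,\qquad
q^{-2\eta_\mu}W_\mu=\sum_{\kappa+\nu=\mu}q^{-\langle\kappa,\nu\rangle}f^{(\nu)}W_\kappa .
\end{equation}
The next lemma says that $\sum_\mu W_\mu$ is a Whittaker vector in the sense of \cite{Se}. It is a vector form of the recursion of \cite{FFJMM}; see also the path model of \cite{DKT}.
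We give a direct proof.

\begin{lemma}\label{whit}
$(q-q^{-1})\,e_iW_{\mu+\al_i}=-q^{(\al_i,\la-\mu)-\langle\mu,\al_i\rangle}\,W_\mu$ for all $\mu\in\Ga_+$ and $i\in I$.
\end{lemma}
\begin{proof}
Write $\al=\al_i$. We have $\partial_if^{(\nu+\al)}=q^{-\langle\nu,\al\rangle}f^{(\nu)}$ and $\partial_i'f^{(\nu+\al)}=q^{-\langle\al,\nu\rangle}f^{(\nu)}$. So (\ref{comm}) gives
$$
(q-q^{-1})[e_i,f^{(\nu+\al)}]W_\kappa=(q^a-q^{-a})f^{(\nu)}W_\kappa,\qquad a=(\al,\la-\kappa)-\langle\al,\nu\rangle .
$$
Apply $e_i$ to the first formula of (\ref{rec}) and use induction on $|\mu|$:
$$
(q-q^{-1})e_i\Theta_{\mu+\al}v_\la=\sum_{\kappa+\nu=\mu}q^{-\langle\kappa,\nu+\al\rangle}(q^a-q^{-a})f^{(\nu)}W_\kappa
-\sum_{\kappa+\nu=\mu,\ \nu\neq0}q^{-\langle\kappa,\nu+\al\rangle}q^{a}f^{(\nu)}W_\kappa .
$$
Of the terms containing $q^a$, only the one with $\nu=0$ survives. In those containing $q^{-a}$, the exponent $-\langle\kappa,\al\rangle-a=\langle\al,\mu\rangle-(\al,\la)$
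is independent of $\nu$, so they are summed by the second formula of (\ref{rec}). Since $\eta_{\mu+\al}=\eta_\mu+(\al,\la-\mu)$, the result is
$$
q^{(\al,\la-\mu)-\langle\mu,\al\rangle}\bigl(1-q^{-2\eta_{\mu+\al}}\bigr)W_\mu .
$$
Division by $q^{-2\eta_{\mu+\al}}-1$ completes the proof.
\end{proof}

\begin{thm}\label{closed}
For every positive real root $\bt$ and every $m\in\N$, the sum $\Theta_{m\bt}$ is regular and non-zero at a generic point of $\Hc_{\bt,m}$. On this hypersurface
$$
\theta_{\bt,m}=\Theta_{m\bt}/\chi(\Theta_{m\bt}),
$$
where $\chi$ is evaluated term by term according to (\ref{chi}).
\end{thm}
\begin{proof}
Put $\gm=m\bt$. In the variables (\ref{z}) we have $q^{2\eta_\mu}=z^\mu q^{(\mu,\gm-\mu)}$.
Let $\mu$ and $\gm-\mu$ be non-zero elements of $\Ga_+$. Then either $\mu\notin\Z\bt$ or $(\mu,\gm-\mu)>0$, so $q^{2\eta_\mu}$ is not identically $1$ on $\Hc_{\bt,m}$.
Hence $\Theta_\gm$ and all such $W_\mu$ are regular at a generic point of $\Hc_{\bt,m}$.
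The factor $q^{-2\eta_\gm}-1=z^{-m\bt}-1$ has a simple zero along $z^\bt=1$. By Lemma \ref{whit}, all $e_i$ kill $\Theta_\gm v_\la$ there.
Thus $\Theta_\gm$ restricts to an element of $E_{\bt,m}$, and it remains to show that this element is not zero.

Suppose it is zero. Then $W_\gm$ is regular at a generic $\la\in\Hc_{\bt,m}$, and Lemma \ref{whit} still applies to it.
Let $\omega$ be the anti-automorphism of $U_q(\g)$ that swaps $e_i$ with $f_i$ and fixes $q^{h_i}$.
Iterating Lemma \ref{whit} and comparing with (\ref{chi}), we find
$$
\omega(f_\bi)W_\gm=c\,\chi(f_\bi)v_\la,\qquad \bi\in I^\gm,
$$
with a non-zero scalar $c$ independent of $\bi$. Therefore $\omega(\theta_{\bt,m})W_\gm=c\,v_\la\neq0$, by Theorem \ref{main}.
On the other hand, the contravariant form on $V_\la$ is symmetric, so $\omega(\theta_{\bt,m})xv_\la=\omega(x)\theta_{\bt,m}v_\la=0$ for every $x\in U^-_\gm$.
This is a contradiction.
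\end{proof}

Theorem \ref{main} thus shows that all denominators in $\Theta_{m\bt}/\chi(\Theta_{m\bt})$ cancel once it is expanded in the basis $\B$, and that the remaining coefficients are non-negative.

\begin{thebibliography}{FFJMM}\small
\bibitem[BGG]{BGG} Bernstein, I. N., Gelfand, I. M., Gelfand, S. I.: Structure of representations generated by vectors of highest weight, Funct. Anal. Appl. 5 (1971), 1--8.
\bibitem[CM]{CM} Catoiu, S., Musson, I. M.: Shapovalov elements for $U_q(\mathfrak{sl}(N+1))$, preprint, 2022.
\bibitem[DCK]{DCK} De Concini, C., Kac, V. G.: Representations of quantum groups at roots of 1, Progr. Math. 92 (1990), 471--506.
\bibitem[DKT]{DKT} Di Francesco, P., Kedem, R., Turmunkh, B.: A path model for Whittaker vectors, J. Phys. A 50 (2017), 255201.
\bibitem[FFJMM]{FFJMM} Feigin, B., Feigin, E., Jimbo, M., Miwa, T., Mukhin, E.: Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian, Lett. Math. Phys. 88 (2009), 39--77.
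\bibitem[Ha]{Ha} Haiman, M.: Hilbert schemes, polygraphs and the Macdonald positivity conjecture, J. Amer. Math. Soc. 14 (2001), 941--1006.
\bibitem[Ja]{Ja} Jantzen, J. C.: Lectures on quantum groups, AMS, 1996.
\bibitem[Jo]{Jo} Joseph, A.: Quantum groups and their primitive ideals, Springer, 1995.
\bibitem[KK]{KK} Kac, V. G., Kazhdan, D. A.: Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979), 97--108.
\bibitem[KL1]{KL1} Khovanov, M., Lauda, A.: A diagrammatic approach to categorification of quantum groups I, Represent. Theory 13 (2009), 309--347.
\bibitem[KL2]{KL2} Khovanov, M., Lauda, A.: A diagrammatic approach to categorification of quantum groups II, Trans. Amer. Math. Soc. 363 (2011), 2685--2700.
\bibitem[Ku]{Ku} Kumar, S.: Kac-Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
\bibitem[KuL]{KuL} Kumar, S., Letzter, G.: Shapovalov determinant for restricted and quantized restricted enveloping algebras, Pacific J. Math. 179 (1997), 123--161.
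\bibitem[Kur]{Kur} Kuroki, G.: Regularity of quantum $\tau$-functions generated by quantum birational Weyl group actions, arXiv:1206.3419.
\bibitem[LV]{LV} Lauda, A., Vazirani, M.: Crystals from categorified quantum groups, Adv. Math. 228 (2011), 803--861.
\bibitem[Le]{Le} Leclerc, B.: Dual canonical bases, quantum shuffles and $q$-characters, Math. Z. 246 (2004), 691--732.
\bibitem[Lu]{Lu} Lusztig, G.: Introduction to quantum groups, Birkh\"auser, 1993.
\bibitem[MFF]{MFF} Malikov, F., Feigin, B., Fuchs, D.: Singular vectors in Verma modules over Kac-Moody algebras, Funct. Anal. Appl. 20 (1986), 103--113.
\bibitem[Mi]{Mi} Mickelsson, J.: Step algebras of semi-simple subalgebras of Lie algebras, Rep. Math. Phys. 4 (1973), 307--318.
\bibitem[M1]{M1} Mudrov, A.: Factorization of Shapovalov elements, arXiv:2202.06220.
\bibitem[M2]{M2} Mudrov, A.: Shapovalov elements of classical and quantum groups, arXiv:2301.02624.
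\bibitem[Mu1]{Mu1} Musson, I. M.: Explicit expressions for \v Sapovalov elements in type A, arXiv:2203.02813.
\bibitem[Mu2]{Mu2} Musson, I. M.: Geometry and coefficients of \v Sapovalov elements for KM Lie superalgebras, arXiv:2607.29155.
\bibitem[NM]{NM} Nagel, J. G., Moshinsky, M.: Operators that lower or raise the irreducible vector spaces of $U_{n-1}$ contained in an irreducible vector space of $U_n$, J. Math. Phys. 6 (1965), 682--694.
\bibitem[Ro]{Ro} Rosso, M.: Quantum groups and quantum shuffles, Invent. Math. 133 (1998), 399--416.
\bibitem[R1]{R1} Rouquier, R.: 2-Kac-Moody algebras, arXiv:0812.5023.
\bibitem[R2]{R2} Rouquier, R.: Quiver Hecke algebras and 2-Lie algebras, Algebra Colloq. 19 (2012), 359--410.
\bibitem[Se]{Se} Sevostyanov, A.: Quantum deformation of Whittaker modules and the Toda lattice, Duke Math. J. 105 (2000), 211--238.
\bibitem[Sh]{Sh} Shapovalov, N. N.: On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl. 6 (1972), 307--312.
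\bibitem[TW]{TW} Tingley, P., Webster, B.: Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras, Compos. Math. 152 (2016), 1648--1696.
\bibitem[VV]{VV} Varagnolo, M., Vasserot, E.: Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011), 67--100.
\bibitem[We]{We} Webster, B.: Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology, arXiv:2211.02099.
\bibitem[Zh]{Zh} Zhelobenko, D. P.: Representations of reductive Lie algebras, Nauka, Moscow, 1994.
\end{thebibliography}
\end{document}
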